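\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\surf{{\cal L}}
\def\l{\lambda}
\def\i{{\rm i}}
\def\e{{\rm e}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\T{{\cal T}}
\def\W{{\cal W}}
\def\E{{\cal E}}
\def\A{{\cal A}}
\def\Id{{\bf 1}}
\def\be{{\bf e}}
\def\bt{{\bf t}}
\def\bc{{\bf c}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\res{\mathop{\rm res}}

\begin{document}

\title{Riemann-Hilbert problem associated to an arbitrary Abelian differential: solution and spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Shramchenko solved the irregular Riemann-Hilbert problem of the Hurwitz Frobenius manifolds, which are built from functions $\l$ with simple critical points and distinct critical values. We replace $d\l$ by a meromorphic differential with arbitrary zeros, poles, residues and periods. The Stokes rays may then be dense. We prove that the problem has exactly one solution, given by Laplace transforms of the canonical bidifferential, and compute its determinant and its exponents at the origin. For every holomorphic differential and almost every direction these exponents are $\pm(1/2+\nu_j)$, where $\nu_2,\dots,\nu_g$ are Lyapunov exponents of the Kontsevich-Zorich cocycle.

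\section{Introduction}

A Riemann-Hilbert problem asks for a piecewise holomorphic matrix function with prescribed jumps and prescribed behaviour at its singular points. Dubrovin \cite{2D} attached such a problem to every semisimple Frobenius manifold. It is the inverse monodromy problem for the system
\begin{equation}\label{system}
\frac{\partial\Psi}{\partial z}=\Big(U+\frac{V}{z}\Big)\Psi,\qquad
\frac{\partial\Psi}{\partial\l_a}=(zE_a+[K,E_a])\Psi ,
\end{equation}
where $U={\rm diag}(\l_a)$, $E_a=\partial U/\partial\l_a$, $K$ is the matrix of rotation coefficients and $V=[K,U]$.

For the Frobenius structures on Hurwitz spaces the problem was solved by Shramchenko \cite{Sh}. Let $\l$ be a meromorphic function on a compact Riemann surface $\surf$, with critical points $P_a$, and let $W$ be the canonical bidifferential. Theorem 1 of \cite{Sh} states that
\begin{equation}\label{old}
\Psi_{ab}(z)=\frac{1}{2\i\sqrt{\pi z}}\int_{{\cal C}_b}\e^{z\l(Q)}W(Q,P_a),
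\end{equation}
with ${\cal C}_b$ a contour of steepest descent through $P_b$, solves (\ref{system}) and has the required asymptotics at infinity. The dual Fuchsian problem was solved in \cite{KSh}.

Formula (\ref{old}) involves only the differential $\omega=d\l$, on which three conditions are imposed. It is exact, its zeros are simple, and its critical values are distinct. In this paper all three conditions are removed. For any meromorphic differential $\omega$ with at least one zero we obtain the following results.

\begin{itemize}
\item The straight lines of the flat metric $|\omega|$ define a Riemann-Hilbert problem with one Stokes factor for each direction of saddle connections. This problem has exactly one solution, and the solution is the analogue of (\ref{old}) (Theorem \ref{main}).
\item The solution satisfies the second equation in (\ref{system}), and also the first one when $\omega$ is exact (Theorem \ref{eqs}). Its determinant is an exponential times a product of Gamma factors, one for each simple pole (Theorem \ref{det}).
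\item Its singular values behave as $|z|^{\mu_j+o(1)}$ at the origin (Theorem \ref{spec}). If $\omega$ has poles, the $\mu_j$ are explicit rational numbers in $[-1/2,1/2]$. If $\omega$ is holomorphic, then for almost every direction
$$\{\mu_j\}=\{\pm(1/2+\nu_2),\dots,\pm(1/2+\nu_g)\},$$
where $\nu_j$ are the Lyapunov exponents of the orbit closure of the translation surface $(\surf,\omega)$.
\end{itemize}

These statements contain Theorems 1--3 and the description of the spectrum in \cite{Sh}. The holomorphic case is the farthest from that paper. There the contours are typically dense in $\surf$ and the Stokes rays are dense in the plane. Examples show that ``almost every direction'' cannot be replaced by ``every direction without saddle connections''.

Several parts of the picture were known. Frobenius-type structures on spaces of non-exact differentials were constructed by Krichever \cite{Kr}, Fedorov \cite{Fe} and Romano \cite{Ro}. For simple zeros, the asymptotic series of (\ref{old}) and its orthogonality relation appear in the theory of topological recursion \cite{Ey,DNOPS}. Kontsevich and Soibelman \cite{KS} attached a wall-crossing structure to a closed holomorphic $1$-form, proved its analyticity, and treated the Gamma function and square-tiled surfaces as examples. Jumps of the same kind occur in \cite{GMN}. Shamoto \cite{Sha} obtained a Riemann-Hilbert correspondence of Deligne-Malgrange type in this setting, together with a version of the comparison theorem on curves. Thus the jumps of exponential integrals along saddle connections are not new. What we add is a global problem normalized at both $0$ and $\infty$, its explicit and unique solution for every $\omega$, and the spectrum. The formulation with a family of half-planes follows Bridgeland \cite{Br}, and the estimates at the origin adapt the renormalization method of Zorich \cite{Zo} and Forni \cite{Fo}.

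Section \ref{sRH} defines the monodromy data and states the problem. Section \ref{sW} contains the necessary facts about $W$. The solution is constructed and studied in Section \ref{sSol}. Examples are given in Section \ref{sEx}.

\section{The Riemann-Hilbert problem}\label{sRH}

\subsection{Rays on the surface}

Let $\surf$ be a compact Riemann surface of genus $g$ with a canonical homology basis $\{{\bf a}_i,{\bf b}_i\}$. Let $\omega\not\equiv0$ be a meromorphic differential whose set of zeros $Z=\{P_a\}$ is not empty, and let $X$ be the complement of its poles. Denote the order of $P_a$ by $k_a-1$ and choose a local parameter $x_a$ with $\omega=d(x_a^{k_a})$. Let $\l_a$ be the value at $P_a$ of some branch of $\int\omega$. When $\omega=d\l$ is exact we take $\l_a=\l(P_a)$.

Matrices are indexed by pairs $A=(a,\alpha)$, $B=(b,\beta)$ with $1\le\alpha<k_a$, $1\le\beta<k_b$. Their size is $n=\sum(k_a-1)$. Put
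$$U_{AB}=\l_a\delta_{AB},\qquad \Theta_{AB}=\Big(\frac{\alpha}{k_a}-\frac12\Big)\delta_{AB},$$
and let $E_a$ be the diagonal projector onto the indices $(a,\cdot)$.

The metric $|\omega|$ is complete on $X$ and flat outside $Z$. A {\it ray} of direction $\theta\in\R$ is a curve with arclength $s\ge0$ along which $\omega=\e^{\i\theta}ds$. It is continued until it meets a zero. For $j\in{\mathbb Z}/k_a$ let $\rho_{a,j}(\theta)$ be the ray leaving $P_a$ with $\arg x_a=(\theta+2\pi j)/k_a$. On this ray we put $\l=\l_a+s\e^{\i\theta}$. If it ends at a zero, it is a {\it saddle connection}. A direction without saddle connections is called {\it admissible}.

We use three classical facts about trajectories \cite[Chapter III]{St}.
\begin{itemize}
\item[T1:] Let $y$ be a local parameter at a pole. Along a ray tending to a simple pole, $y$ decays exponentially in $s$. At a pole of order $d+1\ge2$ one has $y\sim y_0s^{-1/d}$. Here $y_0$ takes $d$ values, which differ by roots of unity, and each value is attained by an open set of rays.
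\item[T2:] Closed trajectories form maximal cylinders. Their boundary components are exactly the closed chains of saddle connections which make the angle $\pi$ on one side. A cylinder either has two boundary components or is a punctured neighbourhood of a simple pole. Every simple pole has such a neighbourhood.
\item[T3:] If $\omega$ has a pole and $\theta$ is admissible, every ray of direction $\theta$ ends at a zero or tends to a pole.
\end{itemize}

\begin{lemma}\label{count}
{\rm(i)} The number of saddle connections of length at most $T$ is bounded by a polynomial in $T$.

{\rm(ii)} There is $\varrho>0$ such that two non-parallel straight segments of lengths $L$ and $T$ cross at most $(1+L/\varrho)(1+T/\varrho)$ times. If $\omega$ is holomorphic, one can take for $\varrho$ one third of the length of the shortest saddle connection.
\end{lemma}
{\it Proof.} (i) Represent a basis of $H^1(X,Z;\R)$ by closed forms which vanish near $Z$ and are constant multiples of $d\arg y$ near each pole. These forms are bounded in the flat metric. Hence the class of a saddle connection in the lattice $H_1(X,Z;{\mathbb Z})$ has norm $O(T)$. The class determines the integral of $\omega$, and at most $\sum k_a$ saddle connections have a given integral.

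(ii) A short loop lies in a disc of $\surf$ containing at most one pole, so its period is an integer multiple of $2\pi\i$ times a residue. The period is also bounded by the length. Thus loops of length at most $2\varrho$ have zero period if $\varrho$ is small. For holomorphic $\omega$ this holds with the stated $\varrho$, because such loops are contractible. Cut the segments into pieces of length at most $\varrho$. Two pieces crossing twice would form a short loop with non-zero period. $\Box$

\subsection{Monodromy data}

Let $\Pi_\theta=\{z\mid \Re(z\e^{\i\theta})<0\}$, with the branch $|\arg(-z)+\theta|<\pi/2$. Limits $z\to0$ and $z\to\infty$ in $\Pi_\theta$ are always taken within closed subsectors.

Consider the vector space with basis $\be_{a,j}$, $j\in{\mathbb Z}/k_a$. Let $\T$ be the subspace of vectors whose coordinates sum to zero for each $a$. We identify $\T$ with $\C^n$ by the basis
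$$\bt_A=\frac1{k_a}\sum_j\zeta_a^{j\alpha}\,\be_{a,j},\qquad\zeta_a=\e^{2\pi\i/k_a}.$$

\paragraph{Stokes factors.} Fix a direction $\varphi$. Suppose that $\rho_{a,j}(\varphi)$ is a saddle connection, along which $\omega$ has integral $h$, and that its reverse is $\rho_{b,l}(\varphi+\pi)$. Put
$$N_+\be_{a,j}=\e^{z(\l_a+h-\l_b)}\be_{b,l},\qquad N_-\be_{a,j}=\e^{z(\l_a+h-\l_b)}\be_{b,l+1}.$$
If $\rho_{a,j}(\varphi)$ is infinite, put $N_\pm\be_{a,j}=0$. The rays $\rho_{b,l}(\varphi)$ and $\rho_{b,l+1}(\varphi)$ continue the saddle connection with the angle $\pi$ on the left and on the right, respectively. For $z\in\Pi_\varphi$ define
\begin{equation}\label{S}
S_\varphi(z)=(\Id-N_-)(\Id-N_+)^{-1}=\Id+(N_+-N_-)(\Id-N_+)^{-1}.
\end{equation}
After a diagonal conjugation, $N_\pm$ has at most one non-zero entry in each row and column, and these entries are the numbers $\e^{zh}$, of modulus less than $1$. So the inverse exists. The image of $N_+-N_-$ lies in $\T$. Hence $S_\varphi$ preserves $\T$ and acts trivially on the quotient. Its restriction to $\T$ is also denoted by $S_\varphi$.

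Let $\theta<\theta'<\theta+\pi$ and $z\in\Pi_\theta\cap\Pi_{\theta'}$. By Lemma \ref{count}(i) the series $\sum_{\theta<\varphi<\theta'}\|S_\varphi-\Id\|$ converges locally uniformly. Therefore the product
$$S_{\theta\theta'}(z)=\prod_{\theta<\varphi<\theta'}S_\varphi(z),$$
with $\varphi$ increasing from left to right, converges in the whole sector $\Pi_\theta\cap\Pi_{\theta'}$.

\paragraph{Connection vectors.} Let $\theta$ be admissible. A point of $X\setminus Z$ is {\it regular} if it lies on none of the rays $\rho_{b,l}(\theta+\pi)$. A polygonal path $\gamma$ in $X\setminus Z$ is {\it transversal} if its vertices are regular and none of its sides is parallel to $\e^{\i\theta}$. On $\gamma$ let $\l$ be the integral of $\omega$ from the initial point. Put
\begin{equation}\label{c}
\bc_\gamma(z)=\sum_q\pm\,\e^{z(\l(q)+s\e^{\i\theta}-\l_b)}(\be_{b,l}-\be_{b,l+1})\in\T .
\end{equation}
The sum is over the crossings $q$ of $\gamma$ with the rays $\rho_{b,l}(\theta+\pi)$. Here $s$ is the length of the ray from $P_b$ to $q$, and the sign is that of $\Im(\e^{-\i\theta}\omega)$ along $\gamma$. The series converges in $\Pi_\theta$ by Lemma \ref{count}(ii). If $\omega$ has a pole, it is a finite sum by T3.

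Fix a regular point $p$, and let $\gamma$ be a transversal loop based at $p$. If $\omega$ has a pole, put $\hat\bc_\gamma=\bc_\gamma$. If $\omega$ is holomorphic, choose such a loop $\gamma_0$ representing an ${\bf a}$-cycle with non-zero period, and put
$$\hat\bc_\gamma=\bc_\gamma-\frac{\exp(z\oint_\gamma\omega)-1}{\exp(z\oint_{\gamma_0}\omega)-1}\,\bc_{\gamma_0}.$$
We call $\gamma$ an {\it ${\bf a}$-loop} if it is homologous in $\surf$ to a combination of ${\bf a}$-cycles. In particular, a loop around a pole is an ${\bf a}$-loop.

\subsection{Formulation of the Riemann-Hilbert problem}

The problem is to find, for each admissible $\theta$, a holomorphic $n\times n$ matrix function $\Psi_\theta$ on $\Pi_\theta$ with the following properties.
\begin{itemize}
\item[RH1:] $\Psi_{\theta+2\pi}=\Psi_\theta\e^{-2\pi\i\Theta}$, and $\Psi_{\theta'}=\Psi_\theta S_{\theta\theta'}$ in $\Pi_\theta\cap\Pi_{\theta'}$ whenever $\theta<\theta'<\theta+\pi$.
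\item[RH2:] $\Psi_\theta(z)=(\Id+O(1/z))(-z)^\Theta\e^{zU}$ as $z\to\infty$.
\item[RH3:] As $z\to0$, $\Psi_\theta=O(|z|^{-1/2})$ if $\omega$ has a pole, and $\Psi_\theta=O(|z|^{-3/2})$ otherwise.
\item[RH4:] For one fixed choice of $\theta$, $p$ and $\gamma_0$, and every transversal loop $\gamma$ based at $p$, the vector $(-z)^{1/2}\Psi_\theta\hat\bc_\gamma$ is bounded as $z\to0$. It tends to zero if $\gamma$ is an ${\bf a}$-loop.
\end{itemize}
Conditions RH3 and RH4 take the place of the local form $G(z)z^\mu z^RC$ at a regular singularity, which presupposes a differential equation in $z$. All the data are determined by lengths and incidences of straight lines on the marked surface.

\section{The canonical bidifferential}\label{sW}

\subsection{Differentials of the second kind}

The bidifferential $W(P,Q)$ is symmetric, has a double pole with biresidue $1$ on the diagonal, and has zero ${\bf a}$-periods. Put $\xi_{a,m}=x_a^m/\Gamma(1+m/k_a)$ for $m>-k_a$, and define
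$$W_A(Q)=-\res_{P=P_a}\xi_{a,-\alpha}(P)\,W(P,Q).$$
This differential has zero ${\bf a}$-periods, and its only singular part is $d\xi_{a,-\alpha}$ at $P_a$. Let $\W$ be the $n$-dimensional span of the $W_A$. Near $P_b$ write
\begin{equation}\label{exp}
W_A=\sum_{m>-k_b,\ m\ne0}w_{A;b,m}\,d\xi_{b,m},\qquad\mbox{and put}\quad K_{AB}=-w_{A;b,k_b-\beta}.
\end{equation}
For simple zeros $W_A=-W(\cdot,P_a)/\sqrt\pi$, and the off-diagonal entries of $K$ are the rotation coefficients $W(P_a,P_b)/2$ of \cite{Sh}.

\subsection{Variational formulas}\label{sVar}

Choose small disjoint discs $D_a=\{|x_a|^{k_a}<r\}$. Each of them covers a disc in the $\l$-plane with one branch point $\l_a$. Moving these branch points, and leaving the rest of the surface unchanged, we obtain a holomorphic family of pairs $(\surf,\omega)$ with constant periods. Let $\partial_a$ be the derivative with respect to $\l_a$ at fixed $\l(Q)$. The next lemma is a form of the Rauch formulas.

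\begin{lemma}\label{rauch}
We have
$$\partial_bW_A=\sum_\beta K_{AB}W_B\quad(b\ne a),\qquad\sum_b\partial_bW_A=-d\Big(\frac{W_A}\omega\Big).$$
If $\omega=d\l$ is exact, then also
$$d\Big((\l-\l_a)\frac{W_A}\omega\Big)=-\frac\alpha{k_a}W_A-\sum_B[K,U]_{AB}W_B .$$
\end{lemma}
{\it Proof.} All these differentials are of the second kind and have zero ${\bf a}$-periods, so it suffices to compare singular parts. The singular coefficients in (\ref{exp}) are constant, and $\partial_b\xi_{b,m}=-d\xi_{b,m}/\omega$. Hence $\partial_bW_A$ is singular only at $P_b$, where it has the same singular part as $-d(W_A/\omega)$. This gives the second formula.

Since $d\xi_{b,m}/\omega=\xi_{b,m-k_b}$ for $m>0$, the polar part of $-W_A/\omega$ at $P_b\ne P_a$ is $\sum_\beta K_{AB}\xi_{b,-\beta}$. This gives the first formula. For the third one use in addition $(\l-\l_b)\,d\xi_{b,m}/\omega=(m/k_b)\xi_{b,m}$, and note that $(\l-\l_a)W_A/\omega$ is holomorphic at the poles of $\l$. $\Box$

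\section{Solution of the Riemann-Hilbert problem}\label{sSol}

\subsection{A system of contours}\label{sCont}

Let $\E$ be the space of meromorphic differentials $v$ such that $v/\omega$ is holomorphic on $\surf\setminus Z$, and $\exp(zx_a^{k_a})v$ has no residue at $P_a$ for all $z$ and $a$. It contains $\W$. The rays may pass arbitrarily close to the poles of $v$, so we first smooth $v$.

Write $d_z=d+z\omega\wedge$. Near $P_a$ let $u_a$ be $\exp(-zx_a^{k_a})$ times the primitive of $\exp(zx_a^{k_a})v$ without constant term. Then $d_zu_a=v$. Let $\chi_a$ be a cut-off function supported in $D_a$ and equal to $1$ near $P_a$, and put
$$v^z=v-d_z\Big(\sum_a\chi_au_a\Big).$$
This form is smooth on $X$, vanishes near $Z$, equals $v$ outside the discs and satisfies $d_zv^z=0$. It is entire in $z$. Its norm in the flat metric is at most $C_r\e^{2r|z|}$, where $r$ is the radius of the discs.

Let $\theta$ be admissible and $z\in\Pi_\theta$. Define a row vector $F_\theta(v)$, and a bounded function $f_v$ of a regular point $q$, by
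$$F_\theta(v)\,\be_{a,j}=\int_{\rho_{a,j}(\theta)}\e^{z\l}v^z,\qquad f_v(q)=\int_{\rho_q}\exp(zs\e^{\i\theta})\,v^z .$$
Here $\rho_q$ is the ray of direction $\theta$ starting at $q$. The integrals converge absolutely. The vector $F_\theta(v)$ does not depend on the cut-off functions, since changing them adds to $v^z$ the $d_z$ of a bounded function vanishing near $Z$.

Consider the chain ${\cal C}_B(\theta)=k_b^{-1}\sum_j\zeta_b^{j\beta}\rho_{b,j}(\theta)$. Its coefficients sum to zero, so its parts inside the discs can be pushed to the boundary circles. This changes $O(1+T)$ arcs within length $T$. It does not change the integral, because $\e^{z\l}v^z$ is smooth and closed in each disc. Thus
$$F_\theta(v)\,\bt_B=\int_{{\cal C}_B(\theta)}\e^{z\l}v$$
is an ordinary absolutely convergent integral over a contour avoiding the discs.

Let $h$ be a meromorphic function with poles only in $Z$ and without terms $x_a^{-lk_a}$, $l\ge1$, in its Laurent expansions. Then $dh$ and $h\omega$ belong to $\E$. The function $h$ is bounded on the contours, so integration by parts gives
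\begin{equation}\label{parts}
F_\theta(dh)=-zF_\theta(h\omega)\quad\mbox{on }\T.
\end{equation}

\subsection{Construction of the solution}

\begin{theorem}\label{main}
Let $\omega$ be any meromorphic differential with at least one zero on a compact Riemann surface. The problem RH1--RH4 has exactly one solution, namely
\begin{equation}\label{Psi}
\Psi_\theta(z)_{AB}=\frac1{\sqrt{-z}}\int_{{\cal C}_B(\theta)}\e^{z\l}\,W_A .
\end{equation}
It satisfies RH4 for all choices of $\theta$, $p$, $\gamma_0$, and the coefficient of $1/z$ in RH2 is $K$. It is invertible everywhere in $\Pi_\theta$, and
\begin{equation}\label{orth}
\Psi_\theta(z)\,\eta\,\e^{\pi\i\Theta}\,\Psi_{\theta+\pi}(-z)^T=\eta,\qquad
\eta_{AB}=k_a\sin\frac{\pi\alpha}{k_a}\;\delta_{ab}\,\delta_{\alpha+\beta,k_a}.
\end{equation}
\end{theorem}

For exact $\omega$ with simple zeros, (\ref{Psi}) is (\ref{old}) up to the orientation of the contours. We prove two lemmas first. One describes how the integrals change when the rays move.

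\begin{lemma}\label{jump}
Let $v\in\E$ and let $\theta$ be admissible.

{\rm(i)} For a transversal path $\gamma$ from $p$ to $q$,
\begin{equation}\label{path}
F_\theta(v)\,\bc_\gamma=\int_\gamma\e^{z\l}v^z+\e^{z\l(q)}f_v(q)-f_v(p).
\end{equation}

{\rm(ii)} If $\theta'$ is admissible and $\theta<\theta'<\theta+\pi$, then $F_{\theta'}(v)=F_\theta(v)S_{\theta\theta'}$ in $\Pi_\theta\cap\Pi_{\theta'}$.
\end{lemma}
{\it Proof.} Fix $z$, and choose $\kappa>0$ with $\Re(z\e^{\i\varphi})\le-\kappa$ for all the directions $\varphi$ involved. A ray which meets a zero has two infinite continuations $\rho^+$ and $\rho^-$. They turn at every zero with the angle $\pi$ on the left and on the right, respectively. For an infinite ray put $\rho^\pm=\rho$.

(i) We may assume that $\gamma$ is one segment, on which $\Im(\e^{-\i\theta}\omega)>0$. For $q'\in\gamma$ let $I^\pm(q')$ be the integral of $\e^{z\l}v^z$ over $\rho^\pm_{q'}$, with $\l$ continued from $\gamma$. Mark the ends of $\gamma$ and the points whose ray meets a zero within length $T$. By Lemma \ref{count}(ii) there are $O(1+T)$ marked points.

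Between consecutive marked points $q'$ and $q''$, the initial segments of length $T$ sweep an immersed parallelogram without zeros in its interior. Two of its sides lie on $\rho^+_{q'}$ and $\rho^-_{q''}$. By Stokes' theorem,
$$I^-(q'')-I^+(q')=-\int_{q'}^{q''}\e^{z\l}v^z+O(\e^{-\kappa T}).$$
If $q'$ lies on $\rho_{b,l}(\theta+\pi)$, then $I^+(q')-I^-(q')$ is the value of $F_\theta(v)$ on the corresponding term of (\ref{c}). Sum over the marked points and let $T\to\infty$.

(ii) Let $F^\pm_\varphi$ be the row of integrals over the rays $\rho^\pm_{a,j}(\varphi)$. Let $I_\varphi$ be the row of integrals over the rays $\rho_{a,j}(\varphi)$ up to their ends. Then $F^\pm_\varphi=I_\varphi+F^\pm_\varphi N_\pm$, so $F^+_\varphi=F^-_\varphi S_\varphi$.

Let $\varphi_1<\dots<\varphi_M$ be the directions in $(\theta,\theta')$ of the saddle connections of length at most $T$. Put $\varphi_0=\theta$ and $\varphi_{M+1}=\theta'$. Stokes' theorem in immersed sectors of radius $T$ gives
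$$F^-_{\varphi_{i+1}}=F^+_{\varphi_i}+O((1+T)\e^{-\kappa T}).$$
The finite ordered products of the $S_\varphi$ are uniformly bounded. Hence
$$F_{\theta'}=F_\theta S_{\varphi_1}\cdots S_{\varphi_M}+O((M+1)(1+T)\e^{-\kappa T}).$$
The error tends to zero as $T\to\infty$ by Lemma \ref{count}(i). $\Box$

\medskip
The other lemma is a twisted period relation in the sense of \cite{CM}. Its proof uses currents carried by the incoming rays, as in \cite{HL}.

\begin{lemma}\label{bilinear}
The functions (\ref{Psi}) satisfy (\ref{orth}).
\end{lemma}
{\it Proof.} Let $\phi=(W_A)^z$ and $\psi=(W_B)^{-z}$ be the smoothed forms. We compute $I=\int_X\phi\wedge\psi$ in two ways.

Outside the discs both forms are holomorphic, so $\phi\wedge\psi=0$. In $D_c$ we have $\phi\wedge\psi=d((1-\chi_c)u_c\psi)$, where
$$u_c=\sum_mw_{A;c,m}\sum_{l\ge0}(-z)^l\xi_{c,m+lk_c}.$$
Hence $I=2\pi\i\sum_c\res_{P_c}u_cW_B$. The terms with $l=0$ form local primitives of $W_A$. Their total contribution vanishes by Riemann's bilinear relation, since $W_A$ and $W_B$ have zero ${\bf a}$-periods. Among the other terms only $-z\xi_{a,k_a-\alpha}$ can contribute, and it does so when $B=(a,k_a-\alpha)$. The reflection formula for $\Gamma$ gives
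$$I=2\i z\,\eta_{AB}.$$

Now put $f=f_{W_A}$ and $F_{c,l}=F_\theta(W_A)\be_{c,l}$. Apply (\ref{path}) in a small flat rectangle with two sides of direction $\theta$. It shows that there $\e^{z\l}f$ equals a primitive of $-\e^{z\l}\phi$ plus an absolutely convergent series of step functions of $\Im(\e^{-\i\theta}\l)$. Therefore, in the sense of currents on $X\setminus Z$,
$$d_zf=-\phi+\sum_{c,l}(F_{c,l}-F_{c,l+1})\,\e^{-z\l}\,[\rho_{c,l}(\theta+\pi)],$$
where $[\rho]$ is defined by $\int[\rho]\wedge\psi=\int_\rho\psi$.

The form $\psi$ is $d_{-z}$-closed and vanishes near $Z$. Hence $\int d_zf\wedge\psi=0$. Indeed, $f$ is bounded and $\psi$ is holomorphic at the poles of $\omega$, so cutting off $\epsilon$-neighbourhoods of the poles produces an error $O(\epsilon)$. Let $F'$ be $F_{\theta+\pi}(W_B)$ at the point $-z$. We obtain
$$I=\sum_{c,l}(F_{c,l}-F_{c,l+1})F'_{c,l}=\sum_c\sum_{\beta=1}^{k_c-1}k_c(1-\zeta_c^{-\beta})\,(F\bt_{c,\beta})(F'\bt_{c,k_c-\beta}).$$
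With our choice of branches, the row $F|_\T$ is $\sqrt{-z}$ times the $A$th row of $\Psi_\theta(z)$. The row $F'|_\T$ is $-\i\sqrt{-z}$ times the $B$th row of $\Psi_{\theta+\pi}(-z)$. So the last sum is $2\i z$ times the $(A,B)$ entry of the left-hand side of (\ref{orth}). $\Box$

\medskip
{\it Proof of Theorem \ref{main}.} The jumps in RH1 are given by Lemma \ref{jump}(ii). The periodicity follows from $\rho_{a,j}(\theta+2\pi)=\rho_{a,j+1}(\theta)$ and the change of sign of $\sqrt{-z}$.

For RH2 fix a subsector $\Re(z\e^{\i\theta})\le-\delta|z|$. Fix $R$ such that every $x_b$ is a coordinate in a neighbourhood of the disc $|x_b|^{k_b}\le R$, and take $r<\delta R/4$. The part $s\ge R$ of a ray from $P_b$ contributes $O(|\e^{z\l_b}|\,\e^{-\delta R|z|/2})$. The part $s\le R$ contributes the value of $\e^{z\l}u_b$ at $s=R$, which is the Hadamard finite part of $\int_0^R\e^{z\l}W_A$. By Watson's lemma, the term $d\xi_{b,m}$ of (\ref{exp}) contributes $\zeta_b^{jm}(-z)^{-m/k_b}\e^{z\l_b}$ to the asymptotic series on $\rho_{b,j}$. Therefore
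$$\Psi_\theta(z)_{AB}\sim\Big(\delta_{AB}+\sum_{l\ge1}w_{A;b,lk_b-\beta}\,(-z)^{-l}\Big)(-z)^{\beta/k_b-1/2}\e^{z\l_b}.$$
This proves RH2 and identifies $K$.

As $z\to0$ the forms $v^z$ are uniformly bounded, so $F_\theta(v)$ and $f_v$ are $O(1/z)$ for all $v\in\E$. If $\omega$ has a pole and $v\in\W$, then $v$ is absolutely integrable at the end of each ray by T1 and T3. In that case $F_\theta(v)$ and $f_v(p)$ are bounded. This proves RH3.

Take the discs so small that they do not contain $p$. For a loop $\gamma$, formula (\ref{path}) becomes
$$F_\theta(v)\bc_\gamma=\int_\gamma\e^{z\l}v+\Big(\exp\big(z\textstyle\oint_\gamma\omega\big)-1\Big)f_v(p).$$
In the holomorphic case the terms with $f_v(p)$ cancel in $F_\theta(v)\hat\bc_\gamma$. Thus, for $v\in\E$,
\begin{equation}\label{limit}
\lim_{z\to0}F_\theta(v)\,\hat\bc_\gamma=\oint_\gamma v ,
\end{equation}
provided that $zf_v(p)\to0$ when $\omega$ has a pole, and that $\oint_{\gamma_0}v=0$ when it has none. These conditions hold for $v\in\W$, and RH4 follows. Relation (\ref{orth}) is Lemma \ref{bilinear}, and it implies invertibility.

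It remains to prove uniqueness. Let $\tilde\Psi_\theta$ be another solution. By RH1 the functions $\tilde\Psi_\theta\Psi_\theta^{-1}$ glue to a holomorphic function $G$ on $\C\setminus\{0\}$. By RH2, $G(\infty)=\Id$. By RH3 and (\ref{orth}), $G$ has at most a pole at the origin. We must exclude this pole.

Suppose that a row of $G$ has a pole of order $M\ge1$. The corresponding row of $\sqrt{-z}\,\tilde\Psi_\theta$ is
$$z^{-M}F_\theta(v_0+zv_1+\dots)|_\T,\qquad v_i\in\W,\quad v_0\ne0.$$
By RH4 and (\ref{limit}) all periods of $v_0$ vanish. So $v_0=dh$, where $h$ has poles of order less than $k_a$ at the points $P_a$. The differential $w=h\omega$ is then holomorphic on $X$. By (\ref{parts}) our row equals
$$z^{1-M}F_\theta(-w+v_1+zv_2+\dots)|_\T .$$
Applying RH4 and (\ref{limit}) once more, we find that
\begin{equation}\label{aloop}
F_\theta(w)\,\hat\bc_\gamma\to0\quad\mbox{for every ${\bf a}$-loop }\gamma .
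\end{equation}

If $\omega$ is holomorphic, add a constant to $h$ so that $\oint_{\gamma_0}w=0$. By (\ref{limit}) and (\ref{aloop}), the holomorphic differential $w$ has zero ${\bf a}$-periods. Hence $w=0$ and $v_0=0$, a contradiction.

Let $\omega$ have a pole. Then RH3 shows that $F_\theta(w)|_\T$ is bounded as $z\to0$. The vectors $\bc_\gamma$ are bounded too, being finite sums. So (\ref{path}) gives
\begin{equation}\label{bounded}
f_w(q)-f_w(p)=O(1)\quad\mbox{for every regular point }q.
\end{equation}
Take $z=-\epsilon\e^{-\i\theta}$ with $\epsilon\to0+$. Since $\rho_q$ tends to a pole,
$$f_w(q)=\e^{\i\theta}\int_0^\infty\e^{-\epsilon s}h(\rho_q(s))\,ds+O(1).$$
Thus $\epsilon\e^{-\i\theta}f_w(q)$ tends to the value of $h$ at the end of $\rho_q$. Normalize $h$ to vanish at the end of $\rho_p$. By (\ref{bounded}) and T1 it then vanishes at every pole of order at least $2$.

Suppose that at a pole of order $d+1$ the function $h$ vanishes to order $\alpha$, where $0<\alpha<d$. By T1 there are regular points $q$, $q'$ and a constant $C\ne0$ with
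$$f_w(q)\sim C\epsilon^{\alpha/d-1},\qquad f_w(q')\sim C\e^{2\pi\i\alpha/d}\epsilon^{\alpha/d-1}.$$
This contradicts (\ref{bounded}). Hence $w$ has at most simple poles. Since $zf_w(p)\to0$, formulas (\ref{limit}) and (\ref{aloop}) show that the residues and the ${\bf a}$-periods of $w$ vanish. Again $w=0$, a contradiction.

Thus $G$ is holomorphic on the sphere, and $G=\Id$. $\Box$

\begin{theorem}\label{eqs}
Let the $\l_a$ vary as in Section \ref{sVar}, the contours in (\ref{Psi}) being kept fixed outside the discs. Then
$$\partial_a\Psi_\theta=(zE_a+[K,E_a])\Psi_\theta .$$
If $\omega$ is exact, then also $\partial_z\Psi_\theta=(U+V/z)\Psi_\theta$ with $V=\Theta+[K,U]$.
\end{theorem}
{\it Proof.} Outside the discs, $W_A/\omega$ is bounded and depends holomorphically on the parameters. So we may differentiate under the integral sign. By Lemma \ref{rauch},
$$(\Id-E_a)\partial_a\Psi_\theta=(\Id-E_a)KE_a\Psi_\theta .$$
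By the same lemma and (\ref{parts}) with $h=W_A/\omega$, we have $\sum_a\partial_a\Psi_\theta=z\Psi_\theta$. Hence
$$E_a\partial_a\Psi_\theta=\big(zE_a-E_aK(\Id-E_a)\big)\Psi_\theta .$$
The sum of the two displayed identities is the first equation.

In the exact case apply (\ref{parts}) with $h=(\l-\l_a)W_A/\omega$ and the last formula of Lemma \ref{rauch}. For $J=\sqrt{-z}\,\Psi_\theta$ this gives $z(\partial_z-U)J=(\Theta+\frac12+[K,U])J$, which is the second equation. $\Box$

\medskip
Let $r_i$ be the residues at the simple poles of $\omega$. For admissible $\theta$, T2 shows that $\Re(r_i\e^{-\i\theta})\ne0$. Put $\varepsilon_i=-{\rm sign}\,\Re(r_i\e^{-\i\theta})$. Thus $\varepsilon_i=1$ exactly when the pole attracts the rays of direction $\theta$. Let
$$\Lambda(w)=\frac{\Gamma(w)\,\e^w}{\sqrt{2\pi}\,w^{w-1/2}},\qquad|\arg w|<\pi .$$
The next formula is of the same kind as Varchenko's formula for determinants of hypergeometric integrals \cite{Va}.

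\begin{theorem}\label{det}
The determinant of the solution is
$$\det\Psi_\theta(z)=\e^{z\,{\rm tr}\,U}\prod_i\Lambda(\varepsilon_ir_iz)^{\varepsilon_i}.$$
\end{theorem}
{\it Proof.} By (\ref{S}), $\det S_\varphi=\det(\Id-N_-)/\det(\Id-N_+)$. The determinant of $\Id-N_+$ is the product of the factors $1-\exp(z\oint\omega)$ over the closed chains of saddle connections of direction $\varphi$ with the angle $\pi$ on the left. For $N_-$ the angle is on the right.

By T2, a cylinder with two boundary components contributes equal factors to the numerator and the denominator. What remains is a factor $(1-\e^{2\pi\i r_iz})^{-1}$ in the direction of $2\pi\i r_i$, and a factor $1-\e^{-2\pi\i r_iz}$ in the opposite direction. As $\theta$ increases through the first direction, $\varepsilon_i$ changes from $-1$ to $1$. At the second direction it changes back. Moreover,
$$\Lambda(w)\Lambda(-w)=(1-\e^{2\pi\i w})^{-1}\quad\mbox{for }\Im w>0.$$
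So the two sides of the stated formula have the same jumps.

Since ${\rm tr}\,\Theta=0$, their ratio is a single-valued holomorphic function on $\C\setminus\{0\}$. It has no zeros by Theorem \ref{main}. It tends to $1$ at infinity by RH2 and Stirling's formula, and has at most a pole at the origin by RH3. It is therefore a polynomial in $1/z$ without zeros, and equals $1$. $\Box$

\begin{remark}{\rm The Schlesinger transformation of \cite{Sh} for the deformed bidifferential $W_{\bf q}$ extends as well. Passing to $W_{\bf q}$ adds a holomorphic differential $w_A$ to $W_A$. Write $d(w_A/\omega)=\sum_BT_{AB}W_B$. By (\ref{parts}), the matrix (\ref{Psi}) is replaced by $(\Id-T/z)\Psi_\theta$.}
\end{remark}

\subsection{Behaviour at zero: the spectrum}

We say that $\Psi_\theta$ has {\it spectrum} $\mu_1\le\dots\le\mu_n$ if its singular values, in decreasing order, are $|z|^{\mu_j+o(1)}$ as $z\to0$. For the first equation in (\ref{system}) these are the real parts of the eigenvalues of $V$.

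If $\omega$ is holomorphic, then $g\ge2$ and $n=2g-2$. In this case let $\surf_t$ be the translation surface defined by the form
$$\e^{-t}\Re(\e^{-\i\theta}\omega)+\i\,\e^t\Im(\e^{-\i\theta}\omega),\qquad t\ge0.$$
For $c\in H^1(\surf,\C)$ let $\|c\|_t$ be the $L^2$ norm of its harmonic representative on $\surf_t$. Let $H_0$ be the orthogonal complement of $[\omega]$ and $[\bar\omega]$ for the intersection form $\langle\cdot,\cdot\rangle$.

Let $1,\nu_2,\dots,\nu_g$, in decreasing order, be the non-negative Lyapunov exponents of the Kontsevich-Zorich cocycle over the $SL_2(\R)$-orbit closure of $(\surf,\omega)$. By Forni \cite[Theorem 0.2]{Fo}, $\nu_2<1$. We use the theorem of Chaika and Eskin \cite[Theorem 1.2]{CE}. It states that for every $(\surf,\omega)$ and almost every $\theta$ the space $H_0$ has a basis $\{c_i\}$ such that, uniformly in the coefficients $y_i$,
\begin{equation}\label{osel}
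\Big\|\sum_i y_ic_i\Big\|_t=\e^{o(t)}\max_i|y_i|\,\e^{\sigma_it}.
\end{equation}
Here $\sigma_i$ runs through $\pm\nu_2,\dots,\pm\nu_g$.

\begin{theorem}\label{spec}
{\rm(a)} Suppose that $\omega$ has a pole and $\theta$ is admissible. Let $d_1+1,\dots,d_m+1$ be the orders of the multiple poles, and let $s_\pm$ be the number of simple poles with $\varepsilon_i=\pm1$. The spectrum of $\Psi_\theta$ consists of
\begin{itemize}
\item $g+m+s_+-1$ values $-1/2$,
\item $g+m+s_--1$ values $1/2$,
\item the values $\alpha/d_i-1/2$, where $1\le\alpha<d_i$ and $1\le i\le m$.
\end{itemize}

{\rm(b)} Suppose that $\omega$ is holomorphic. For almost every $\theta$ the spectrum of $\Psi_\theta$ is
$$\pm\Big(\frac12+\nu_j\Big),\qquad j=2,\dots,g.$$
\end{theorem}

{\it Proof of (a).} Let $\mu_1\le\dots\le\mu_n$ be the listed numbers. There are $n$ of them because the divisor of $\omega$ has degree $2g-2$.

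For $0<\tau\le1$ consider the forms $v=dh\in\W$ such that $h$ vanishes at the attracting simple poles, and vanishes to order at least $\tau d_i$ at the $i$th multiple pole. Exactness imposes $g$ conditions on $v$. The vanishing of $h$ at $m+s_+$ points imposes $m+s_+-1$ more. The higher derivatives impose one condition for each pair $(i,\alpha)$ with $1\le\alpha<\tau d_i$. So these forms make up a subspace of codimension at most $\#\{j\mid\mu_j<\tau-1/2\}$.

For such $v$ we have $h=O(s^{-\tau})$ along the rays, by T1. Formula (\ref{parts}) gives
$$F_\theta(v)|_\T=O\big(|z|^\tau\log(1/|z|)\big).$$
By the min-max principle, and by RH3 when $\mu_j=-1/2$, the $j$th singular value of $\Psi_\theta$ is at most $|z|^{\mu_j+o(1)}$. By Theorem \ref{det} the product of the singular values is comparable to $|z|^{(s_--s_+)/2}=|z|^{\sum\mu_j}$. Hence all these upper bounds are attained. $\Box$

\medskip
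Part (b) requires two lemmas. Let $\omega$ be holomorphic. The exact forms in $\W$ are the forms $d(w/\omega)$ with $w$ holomorphic. They make up a subspace $\W''$ of dimension $g-1$. Choose a complement $\W'$ to it in $\W$.

For $v\in\W$ the residue formula gives $\langle[v],[\omega]\rangle=0$. Hence $[v]=c+\varkappa[\omega]$ with $c\in H_0$ and $\varkappa\in\C$. Since $\omega$ has a non-zero ${\bf a}$-period, the map $v\mapsto c$ is injective on $\W'$. Its image $\A$ is isotropic and has dimension $g-1$, so it is Lagrangian in $H_0$.

Let $\ell_t$ be the length of the shortest saddle connection on $\surf_t$. In what follows all factors $\e^{o(t)}$ are uniform in $c$.

\begin{lemma}\label{generic}
For almost every $\theta$ we have $\ell_t=\e^{o(t)}$, and $\A$ has a basis $c_2,\dots,c_g$ such that
$$\|c\|_t=\e^{o(t)}N_t(c),\qquad\mbox{where}\quad N_t\Big(\sum y_jc_j\Big)=\max_j|y_j|\,\e^{\nu_jt}.$$
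\end{lemma}
{\it Proof.} By Masur \cite{Ma} there are $O(T^2)$ saddle connections of length at most $T$. By the Borel-Cantelli lemma, for almost every $\theta$ and every $\delta>0$ their integrals $h$ satisfy $|\Im(h\e^{-\i\theta})|\ge C_\delta|h|^{-1-\delta}$. Treating the cases $|h|\ge\e^t$ and $|h|<\e^t$ separately, we get $\ell_t\ge\min(1,C_\delta\e^{-\delta t})$. Also $\ell_t$ is bounded above, since the area is constant.

The complex structure of $\surf_t$ is defined by the form $\omega+\zeta\bar\omega$ with $\zeta=-\e^{2\i\theta}\tanh t$. Its Riemann matrix ${\mathbb B}(\zeta)$ is holomorphic in the unit disc. The positive harmonic function ${\rm tr}\,\Im{\mathbb B}$ is bounded on almost every radius by Fatou's theorem. A class with zero ${\bf a}$-periods and with vector of ${\bf b}$-periods $b$ has squared norm $\bar b^T(\Im{\mathbb B})^{-1}b$. So for almost every $\theta$ the norm of such a non-zero class is bounded below in $t$.

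Suppose that $c\in\A$ and $\|c\|_t\to0$. Then $\langle c,\bar c\rangle=0$, because the intersection form is bounded by the norms. Some class $c+\varkappa[\omega]$ has zero ${\bf a}$-periods, and is therefore orthogonal to its conjugate. This gives $|\varkappa|^2\langle[\omega],[\bar\omega]\rangle=0$, so $\varkappa=0$. By the previous paragraph $c=0$.

Let $H_{<0}$ and $H_{\le0}$ be spanned by the vectors of (\ref{osel}) with $\sigma_i<0$ and $\sigma_i\le0$. We have shown that $\A\cap H_{<0}=0$. The two spaces are orthogonal by (\ref{osel}) and have complementary dimensions. Since $\A$ is Lagrangian, it follows that $\A+H_{\le0}=H_0$. Hence the filtration by exponents induces on $\A$ a filtration with exponents $\nu_2,\dots,\nu_g$. Take a basis of $\A$ adapted to it and complete it to an adapted basis of $H_0$. Formula (\ref{osel}) holds in every adapted basis, since the change of basis is triangular. $\Box$

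\begin{lemma}\label{growth}
Let $\theta$ be admissible, and let the conclusion of Lemma \ref{generic} hold with some numbers $1>\nu_2\ge\dots\ge\nu_g\ge0$. Let $v\in\W'$ correspond to $c\in\A$. Then, as $z\to0$ with $|z|=\e^{-t}$,
$$\big\|F_\theta(v)|_\T\big\|=\e^{o(t)}N_t(c).$$
\end{lemma}
{\it Proof.} By (\ref{parts}), $F_\theta(\omega)$ vanishes on $\T$. So we may subtract $\varkappa\omega$ from $v$ and assume that $[v]=c$. Let $\phi$ be the smoothed form $v^z$ at $z=0$. It is closed, represents $c$, and satisfies $|v^z-\phi|\le C|z|N_0$. Here and below $N_t=N_t(c)$. For $t'\le t$ we have $N_{t'}\le N_t\le\e^{\nu_2(t-t')}N_{t'}$. Denote by $|\gamma|_t$ the length of a path $\gamma$ on $\surf_t$.

{\it Integrals over paths.} Every arc of length $\ell_t/16$ on $\surf_t$ lies in an embedded flat disc, or in an embedded disc centred at a zero, and even in the concentric disc of half the radius. The oscillation of a harmonic function on the smaller disc is bounded by a constant times its Dirichlet norm on the larger one. Hence, for every harmonic form $\psi$ on $\surf_t$,
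\begin{equation}\label{harm}
\Big|\int_\gamma\psi\Big|\le\e^{o(t)}(1+|\gamma|_t)\,\|\psi\|_{L^2}.
\end{equation}
A comparison of areas shows that the diameter of $\surf_t$ is $O(1/\ell_t)=\e^{o(t)}$.

Write $\phi=\psi_t+d\vartheta_t$ with $\psi_t$ harmonic on $\surf_t$. If $0\le t-t'\le1$, then lengths on $\surf_t$ and $\surf_{t'}$ differ at most by the factor $\e$. So (\ref{harm}) bounds the oscillation of $\vartheta_t-\vartheta_{t'}$ by $\e^{o(t)}N_t$. Summing over unit steps from $0$ to $t$ gives the same bound for $\vartheta_t$. Therefore
\begin{equation}\label{dev}
\Big|\int_\gamma\phi\Big|\le\e^{o(t)}(1+|\gamma|_t)\,N_t\quad\mbox{for every path }\gamma .
\end{equation}

{\it Upper bound.} Let $\Phi(s)$ be the integral of $\phi$ over the initial segment of length $s$ of an infinite ray of direction $\theta$. On $\surf_t$ this segment has length $|z|s$. Integration by parts and (\ref{dev}) give
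$$\Big|\int\exp(zs\e^{\i\theta})\phi\Big|\le|z|\int_0^\infty|\exp(zs\e^{\i\theta})|\,|\Phi(s)|\,ds\le\e^{o(t)}N_t .$$
The form $v^z-\phi$ contributes $O(N_0)$. So $F_\theta(v)$, and $f_v$ at every regular point, are bounded by $\e^{o(t)}N_t$.

{\it Lower bound.} Fix $\delta\in(0,1)$ and put $t'=(1-\delta)t$. A Delaunay triangulation of $\surf_{t'}$ has a fixed number of edges, each of length at most twice the diameter \cite{MS}. There are finitely many combinatorial types of such triangulations. So some canonical homology basis is represented by closed paths with a bounded number of edges. After a small perturbation they become transversal loops with a bounded number of sides and with $|\gamma|_{t'}\le\e^{o(t)}$.

Apply Riemann's bilinear relation in this basis to $\|c\|^2_{t'}=\int\psi_{t'}\wedge*\bar\psi_{t'}$, and estimate the periods of $*\bar\psi_{t'}$ by (\ref{harm}). We find that one of the loops, $\gamma$, satisfies
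$$\Big|\oint_\gamma\phi\Big|\ge\e^{o(t)}N_{t'} .$$
Let $p$ be its base point. We have $|z||\gamma|_0\le\e^{-\delta t+o(t)}$, so $z\l$ is small on $\gamma$. Integrating by parts and using (\ref{dev}) at time $t'$ for the subarcs of $\gamma$, we get
$$\Big|\int_\gamma\e^{z\l}v^z-\oint_\gamma\phi\Big|\le\e^{-\delta t+o(t)}N_{t'} .$$
The upper bound already proved gives
$$\Big|\Big(\exp\big(z{\textstyle\oint_\gamma\omega}\big)-1\Big)f_v(p)\Big|\le\e^{-\delta t+o(t)}N_t\le\e^{-(1-\nu_2)\delta t+o(t)}N_{t'} .$$
Both errors are negligible, so (\ref{path}) yields $|F_\theta(v)\bc_\gamma|\ge\e^{o(t)}N_{t'}$.

Cut the rays $\rho_{b,l}(\theta+\pi)$ into pieces of length $1$ on $\surf_{t'}$. By Lemma \ref{count}(ii), applied to $\surf_{t'}$, each piece crosses $\gamma$ at most $\e^{o(t)}$ times. A crossing on the $i$th piece contributes $O(\exp(-Ci\,\e^{-\delta t}))$ to (\ref{c}), where $C>0$ depends on the subsector. Hence $\|\bc_\gamma\|\le\e^{\delta t+o(t)}$, and
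$$\big\|F_\theta(v)|_\T\big\|\ge\e^{-\delta t+o(t)}N_{t'}\ge\e^{-2\delta t+o(t)}N_t .$$
Since $\delta$ is arbitrary, the lemma follows. $\Box$

\medskip
{\it Proof of Theorem \ref{spec}(b).} The matrix of the map $v\mapsto F_\theta(v)|_\T$ on $\W$ is $\sqrt{-z}\,\Psi_\theta$. By Lemmas \ref{generic} and \ref{growth}, its restriction to $\W'$ has singular values $|z|^{-\nu_j+o(1)}$, $j=2,\dots,g$. Its restriction to $\W''$ is bounded, because $F_\theta(d(w/\omega))=-zF_\theta(w)$ on $\T$. Since $\nu_j\ge0$, the $g-1$ largest singular values of $\Psi_\theta$ are $|z|^{-1/2-\nu_j+o(1)}$.

The same holds for $\Psi_{\theta+\pi}(-z)$, since the direction $\theta+\pi$ gives the same surfaces $\surf_t$. By (\ref{orth}), the remaining $g-1$ singular values of $\Psi_\theta$ are $|z|^{1/2+\nu_j+o(1)}$. $\Box$

\section{Monodromy data: examples}\label{sEx}

\subsection{Hurwitz spaces with arbitrary ramification}

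Let $\omega=d\l$. There are finitely many saddle connections, and $\l_a+h-\l_b=0$ for each of them. So $N_\pm$ are constant nilpotent matrices, and $\Psi_\theta$ does not change between consecutive non-admissible directions. The Stokes matrix, which relates $\Psi_\theta$ and $\Psi_{\theta+\pi}$, is the finite product of the factors (\ref{S}) over $\theta<\varphi<\theta+\pi$. This applies to every covering, whatever its ramification and the position of its branch points. Theorem \ref{spec}(a) with $s_\pm=0$ gives the spectrum found in \cite{Sh}, now for critical points of any order.

For instance, on the covering $y^k=(\l-\l_1)/(\l-\l_2)$ there are $k$ saddle connections from $P_1$ to $P_2$. For a suitable choice of $x_2$ we have $N_+\be_{1,j}=\be_{2,-j}$ in their direction $\varphi$. Hence
$$S_\varphi\bt_{1,\alpha}=\bt_{1,\alpha}+(1-\e^{2\pi\i\alpha/k})\,\bt_{2,k-\alpha},\qquad S_\varphi\bt_{2,\alpha}=\bt_{2,\alpha}.$$
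For $k=2$ this is, up to the sign of a contour, the matrix computed in \cite{Sh} for two-fold coverings of genus zero.

\subsection{A differential with a simple pole}

Let $\omega=(1+r/y)\,dy$ on the sphere, with $r\ne0$. Here $n=1$, and Theorem \ref{det} gives
$$\Psi_\theta=\e^{z\l_1}\Lambda(rz)\qquad\mbox{or}\qquad\Psi_\theta=\e^{z\l_1}\Lambda(-rz)^{-1},$$
according to whether the pole $y=0$ attracts or repels the rays. In these two cases (\ref{Psi}) reduces to the integrals of Euler and Hankel for the Gamma function.

\subsection{Holomorphic differentials}

In genus two, $\nu_2=1/3$ if $\omega$ has a double zero and $\nu_2=1/2$ if it has two simple zeros \cite{Ba}. So for every holomorphic differential in genus two, and almost every $\theta$, the spectrum is $\pm5/6$ in the first case and $\pm1$ in the second.

Exceptional admissible directions exist. Take the golden L-shaped surface, which has a double zero. It has affine automorphisms whose derivatives are the two elementary unipotent matrices with off-diagonal entry $(1+\sqrt5)/2$. The trace of an affine automorphism on $H_0$ is the Galois conjugate of the trace of its derivative \cite{Mc}. The square of the first automorphism times the inverse of the second has derivative of trace $-1-\sqrt5$. It is therefore pseudo-Anosov, and acts on $H_0$ as an elliptic element of trace $-1+\sqrt5$.

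Let $\theta$ be an eigendirection of this derivative. It is admissible, $\ell_t$ is bounded below, and the norms $\|\cdot\|_t$ are uniformly equivalent on $H_0$. Thus Lemma \ref{growth} applies with $\nu_2=0$. The proof of Theorem \ref{spec}(b) then gives the spectrum $\pm1/2$ instead of $\pm5/6$.

Finally, the square-tiled staircase of genus $g$ with a single zero has $\nu_2=(2g-3)/(2g-1)$ \cite{EKZ}. For almost every $\theta$ the norm of $\Psi_\theta$ is then $|z|^{-3/2+2/(2g-1)+o(1)}$. Hence the exponent $3/2$ in RH3 is the smallest one valid in all genera.

\end{document}
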